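\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\e}{\epsilon}\newcommand{\pa}{\partial}
\newcommand{\im}{\mathrm i}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathsf a}\newcommand{\fm}{\mathsf m}
\newcommand{\ft}{\mathsf t}\newcommand{\fD}{\mathsf D}
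\newcommand{\ddt}{\frac{d}{dt}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{Generic energy cascades in a fractional quasilinear NLS\\ in every Sobolev space $H^s$, $s>3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\pa_tu=-\im|D|^\alpha u+|u|^2u_x$, $0<\alpha<1$, on the circle. Maspero and Murgante constructed solutions whose $H^s$ norm goes from arbitrarily small to arbitrarily large, for $s$ large enough. We prove this for every $s>3/2$, with explicit data that can be taken small in any prescribed norm. We also show that explosion is typical near a standing wave. In a ball of $H^s$ it occurs outside an exponentially thin set, and among the antiperiodic data in the ball it occurs almost surely. The proof compares two solutions by means of an invariant cone. Finally, we exhibit smooth data, small in a weaker norm, that blow up in finite time.
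\end{abstract}

\tableofcontents

\section{Introduction}

A conservative wave on a compact domain cannot disperse, but it can move its energy to finer and finer scales. Following Bourgain \cite{Bou}, one detects this transfer through the growth of Sobolev norms. The known growing solutions usually come from carefully tuned data, and for quasilinear equations they are built at high regularity. It is natural to ask at which regularity the growth occurs, how smooth the data can be, and how many solutions grow.

We address these questions for the fractional quasilinear NLS
\begin{equation}\label{eq}
\pa_tu=-\im|D|^\alpha u+|u|^2u_x,\qquad x\in\T:=\R/2\pi\Z,\qquad \alpha\in(0,1).
\end{equation}
We write $u=\sum_ku_ke^{\im kx}$ and $\|u\|_s^2:=\sum_k\la k\ra^{2s}|u_k|^2$, with $\la k\ra:=\max(1,|k|)$. Energy methods give local well-posedness in $H^s$ for $s>3/2$.

Maspero and Murgante introduced \eqref{eq} as a model for dispersive fluid equations and proved the following \cite[Theorem 1.1]{MM}. There is an unspecified $s_0>3/2$ such that, for $s>3s_0$, $0<\delta\le1$ and $K\ge1$, some solution satisfies $\|u(0)\|_s\le\delta$, $\|u(T)\|_s\ge K$ and $\sup_{[0,T]}\|u\|_{s_0}\le2\delta$. Their result thus needs at least $s>9/2$. It also needs a lower bound on the high frequency part of the datum, which in their normal form variables is not small in $H^{s+1}$. Our first theorem removes both restrictions.

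\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$, $s>\frac32$, $0\le s_0<s$, $0<\delta\le1$ and $K\ge1$. Let $\|\cdot\|_X$ be any norm on the space of trigonometric polynomials. There are a time $T>0$ and a smooth solution of \eqref{eq}, with $u(0)$ a trigonometric polynomial, such that
\[
\|u(0)\|_s+\|u(0)\|_X<\delta,\qquad \|u(T)\|_s\ge K,\qquad \sup_{0\le t\le T}\|u(t)\|_{s_0}\le\delta .
\]
\end{theorem}

For instance, data that are arbitrarily small in an analytic norm become arbitrarily large in $H^s$, however close $s$ is to $3/2$.

Theorem \ref{thm:main} follows from a stronger result, which says that near a standing wave it is hard to avoid the cascade. Fix $s>\frac32$ and $\gamma>0$, and set
\[
\cB_\e:=\{\phi\in H^s:\ \|\phi-2\e\cos x\|_s<\e^3\},\qquad \varphi_N:=e^{\im Nx}+\im e^{\im(N+2)x}.
\]
If $u$ is the maximal solution with datum $\phi\in\cB_\e$, its \emph{explosion time} is
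\[
T_\e(\phi):=\inf\{t\ge0:\ \|u(t)\|_s>\e^{-\gamma}\}\in(0,+\infty].
\]
A function is \emph{antiperiodic} if $\phi(x+\pi)=-\phi(x)$. The flow preserves this property.

\begin{theorem}\label{thm:generic}
Let $\alpha\in(0,1)$, $s>\frac32$ and $0<\gamma<2s-3$, and put $\nu:=\frac{2s-3-\gamma}{2s}$. There are $\e_0,L,C>0$ such that the following holds for $0<\e<\e_0$, every integer $N\ge\e^{-2L}$ and every $\eta\in\C\setminus\{0\}$.
\begin{itemize}
\item[(i)] {\bf Explicit data.} If $N$ is even and $\phi=2\e\cos x+\eta\varphi_N\in\cB_\e$, then
\[
T_\e(\phi)<\e^{-2}\log(1/|\eta|).
\]
\item[(ii)] {\bf Almost every antiperiodic datum.} If $\phi$ and $\phi+\eta\varphi_N$ are antiperiodic and belong to $\cB_\e$, then
\begin{equation}\label{pair}
\min\{T_\e(\phi),\,T_\e(\phi+\eta\varphi_N)\}<\e^{-2}\log(1/|\eta|).
\end{equation}
Consequently the data with $T_\e<\infty$ form an open and dense subset of the antiperiodic part of $\cB_\e$. The remaining ones form a null set for the law of any random series $\sum_{k\ \mathrm{odd}}g_ke^{\im kx}\in H^s$ whose coefficients are independent and have densities on $\C$.
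\item[(iii)] {\bf All data, up to an exponentially thin set.} Inequality \eqref{pair} holds for arbitrary $\phi$ and $\phi+\eta\varphi_N$ in $\cB_\e$, provided $|\eta|\ge\exp(-\e^{-\nu/2})$.
\end{itemize}
In each case the solution that explodes first satisfies $\sum_{|k|\ne1}|u_k(t)|^2\le C\e^6$ up to its explosion time.
\end{theorem}

No lower bound on $|\eta|$ appears in (i) and (ii). Thus, for a fixed $\e$, perturbations of $2\e\cos x$ that are arbitrarily small in any topology reach the size $\e^{-\gamma}$. The exponent $\gamma$ can be any number below $2s-3$, whereas the corresponding exponent in \cite{MM} is below $1/5$.

The strongest statement one could hope for is that a \emph{single} datum, small in $H^s$ with $s>3/2$, has an unbounded orbit or blows up. We do not prove this. After the time $T_\e$ the high modes may take a fixed share of the momentum from the modes $\pm1$, and we lose control of the solution. We can show that singularities form if smallness is measured in a weaker norm. In particular \eqref{eq} is not globally well-posed, a point left open in \cite{MM}.

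\begin{theorem}\label{thm:blow}
Let $\alpha\in(0,1)$, $0\le\sigma<1-\frac\alpha2$ and $\delta>0$. There is $\phi\in C^\infty(\T)$ with $\|\phi\|_\sigma\le\delta$ whose maximal existence time satisfies $T^*\le\delta$. Hence $\|u(t)\|_s\to\infty$ as $t\uparrow T^*$ for every $s>\frac32$.
\end{theorem}

The source of the instability is the one found in \cite{MM}. The modes $\pm1$ create a velocity field which, in a moving frame, has a sink, and the sink compresses high frequency waves exponentially fast. The escape function $\fa$ in \eqref{escape} and the shape of $\varphi_N$ are also taken from \cite{MM}. What is new is that we apply the positive commutator argument to the \emph{difference of two solutions}. The difference solves a homogeneous equation, so there is no forcing term for the initial perturbation to overcome. It also suffices to follow the difference in $H^{1/2}$, which is why $s>3/2$ is enough.

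\smallskip
\noindent{\bf Related literature:} Large finite growth for the cubic NLS on $\T^2$ goes back to Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT}; see also Guardia--Kaloshin \cite{GK}. Unbounded orbits are known for several semilinear models. We mention Hani \cite{Hani}, Hani--Pausader--Tzvetkov--Visciglia \cite{HPTV}, G\'erard--Grellier \cite{GG}, and the recent preprints of Chen on the half-wave equation \cite{Ch1} and on the cubic NLS \cite{Ch2}. Generic growth is obtained by Baire category arguments in \cite{Hani,GG} and, for the Euler equation, by Alazard--Said \cite{AS}.

For quasilinear dispersive equations, Langella--Maspero--Murgante--Terracina \cite{LMMT} extended the method of \cite{MM} to gravity water waves with constant vorticity. Cacchi\`o--Giuliani--Iandoli--Scandone \cite{CGIS} treated a quasilinear NLS on $\T^2$. Both works require high regularity ($s>5s_0$ and $s\ge7$, respectively) and produce open sets of well-prepared data. Mourre's commutator method \cite{Mou} and escape functions were used for linear equations by Maspero \cite{Mas} and Rivi\`ere--Rotolo \cite{RR}.

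We borrow two further tools. Cone conditions for differences of solutions are classical in the theory of inertial manifolds \cite{MPS}. Performing the normal form on the energy rather than on the unknown follows Hunter--Ifrim--Tataru--Wong \cite{HITW}. The proof of Theorem \ref{thm:blow} adapts the weighted Riccati argument of Castro--C\'ordoba--Gancedo \cite{CCG}; see also Oh--Pasqualotto \cite{OP} for gradient blow-up in dispersive Burgers equations.

\subsection{Scheme of the proof}

We suppose that two solutions $u,u'$ stay below $\e^{-\gamma}$ in $H^s$, and we study $w=u'-u$.

\smallskip
\noindent{\bf Step 1: confinement.} A combination of mass, momentum and energy vanishes on all functions with frequencies $\pm1$. It keeps each solution $\e^3$-close in $L^2$ to such functions, with no limit on time, as long as the mean of the solution stays small (Section \ref{sec:conf}).

\smallskip
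\noindent{\bf Step 2: slow growth in $L^2$.} Using the divisors studied in Section \ref{sec:res}, we build a functional $\cE\approx\|w\|_0^2$ with $\dot\cE\le\frac52\e^2\cE$. Applied to $u$ and $-u(t,x+\pi)$, the same estimate controls the mean (Section \ref{sec:nf}).

\smallskip
\noindent{\bf Step 3: fast growth in $H^{1/2}$.} We build an indefinite quadratic form $\cA$, with $|\cA|\le2\|w\|_{1/2}^2$, such that $\dot\cA\ge3\e^2\cA-\e^{-L_0}\|w\|_0^2$ (Section \ref{sec:mourre}).

\smallskip
\noindent{\bf Step 4: the invariant cone.} Since $3>\frac52$, the functional $\cA-\e^{2-2L}\cE$ grows exponentially if it is initially positive. This is incompatible with Step 1, so one of the two solutions explodes. If $u'=-u(t,x+\pi)$, the two solutions have the same norms and both explode. This gives the explicit data.

\section{Functional setting}

\noindent{\bf Parameters.} We fix $\alpha,s,\gamma$ as in Theorem \ref{thm:generic} and set
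\begin{equation}\label{param}
\nu:=1-\frac{3+\gamma}{2s}\in(0,1),\qquad \kappa:=\frac12\min\Big(s-\frac32,\,1-\alpha\Big).
\end{equation}
Implicit constants depend only on $\alpha,s,\gamma$, and $\e$ is always small in terms of them. The symbol $\int$ with no domain denotes the mean over $\T$.

\smallskip
\noindent{\bf Function spaces.} Besides the Sobolev norms we use the Wiener norms $|f|_\sigma:=\sum_k\la k\ra^\sigma|f_k|$. For functions of $x$, the notation $O(\cdot)$ refers to $|\cdot|_0$, which dominates the $L^\infty$ norm. We have $|fg|_0\le|f|_0|g|_0$, $\|fg\|_0\le|f|_0\|g\|_0$ and, for $\sigma\ge0$,
\[
|fg|_\sigma\lesssim|f|_\sigma|g|_0+|f|_0|g|_\sigma,\qquad \|fg\|_\sigma\lesssim\|f\|_\sigma|g|_0+|f|_0\|g\|_\sigma .
\]
Splitting the sum at the frequency $(\|f\|_s/\|f\|_0)^{1/s}$ and using Cauchy--Schwarz gives
\begin{equation}\label{GN}
|f|_\sigma\lesssim\|f\|_0^{1-\frac{2\sigma+1}{2s}}\|f\|_s^{\frac{2\sigma+1}{2s}},\qquad 0\le\sigma<s-\tfrac12 .
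\end{equation}
Suppose that $\|f\|_0\lesssim\e^3$ and $\|f\|_s\lesssim\e^{-\gamma}$. Then \eqref{GN} and Sobolev interpolation bound $|f|_0+\|f\|_{1/2}$, $\|f\|_1$ and $|f|_1$ by constant multiples of $\e^{2+\nu}$, $\e^{1+2\nu}$ and $\e^{3\nu}$. In particular
\begin{equation}\label{interp}
|f|_0+\|f\|_{1/2}\lesssim\e^{2+\nu},\qquad \|f\|_1\lesssim\e^{1+\nu},\qquad |f|_1\lesssim\e^{\nu}.
\end{equation}

\noindent{\bf Cauchy theory.} The operator $-\im|D|^\alpha$ is skew-adjoint and commutes with derivatives, so the energy method for symmetric hyperbolic systems applies; see \cite{Kato} and \cite[Section 4]{MM}. We use the following standard facts.
\begin{itemize}
\item For $s>\frac32$ and $\phi\in H^s$ there is a unique maximal solution $u\in C([0,T^*),H^s)\cap C^1([0,T^*),H^{s-1})$.
\item On compact subintervals of $[0,T^*)$ the solution depends continuously on $\phi$.
\item The time $T^*$ does not depend on $s$, and $\|u(t)\|_s\to\infty$ as $t\uparrow T^*$ if $T^*<\infty$.
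\end{itemize}
In particular the solution exists, and satisfies $\|u(t)\|_s\le\e^{-\gamma}$, at all finite times $t\le T_\e(\phi)$.

\smallskip
\noindent{\bf Symmetries.} The mass, the momentum and the energy,
\[
M(u):=\sum_k|u_k|^2,\qquad P(u):=\sum_kk|u_k|^2,\qquad H(u):=\sum_k|k|^\alpha|u_k|^2-\frac14P(u^2),
\]
are conserved. Indeed $P(u^2)=2\int|u|^2\Im(\bar uu_x)$, equation \eqref{eq} reads $\pa_tu=-\im\nabla_{\bar u}H$, and $H$ is invariant under phase rotations and translations. The map
\[
(\cS u)(x):=-u(x+\pi)
\]
sends solutions to solutions and preserves $\cB_\e$ and all our norms. It fixes the odd Fourier modes and changes the sign of the even ones.

\section{Analysis of the resonances}\label{sec:res}

The normal form of Section \ref{sec:nf} involves the divisors
\[
\Omega_0(p,q):=|p|^\alpha+|q|^\alpha-2,\qquad \Omega_\pm(p,q):=|p|^\alpha+|q|^\alpha-|p+q\mp1|^\alpha-1 .
\]
For real $p,q$ with $|q|\le|p|$, concavity gives $|p|^\alpha+|q|^\alpha-(|p|+|q|)^\alpha\ge(2-2^\alpha)|q|^\alpha$. Hence $\Omega_\pm\ge(2-2^\alpha)|q|^\alpha-2$. We can therefore fix $R$, with $R^\alpha\ge4$, such that
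\begin{equation}\label{low}
\Omega_\pm(p,q)\gtrsim\min(|p|,|q|)^\alpha\qquad\text{if }\min(|p|,|q|)\ge R .
\end{equation}
On $\Z^2$ we define $m_0:=1/\Omega_0$ where $\Omega_0\ne0$, and $m_\pm:=1/\Omega_\pm$ where $\min(|p|,|q|)\ge R$. Elsewhere we set these symbols equal to zero. All three are bounded and symmetric.

\begin{lemma}\label{lem:res}
(i) If $p,q\in\Z$, $|p+q|=2$ and $\Omega_0(p,q)=0$, then $p=q=\pm1$.

(ii) For $m\in\{m_0,m_+,m_-\}$ and $p,q,\mu\in\Z$, the quantity
\[
\ft_m(p,q,\mu):=(p+q)\,m(p,q)-p\,m(p-\mu,q)-q\,m(p,q-\mu)
\]
satisfies $|\ft_m(p,q,\mu)|\lesssim|\mu|$.
\end{lemma}

\begin{proof}
(i) If $pq=0$, then $\Omega_0=2^\alpha-2\ne0$. If $pq<0$, then $\Omega_0\ge3^\alpha-1>0$. The only remaining case is $p=q=\pm1$.

(ii) We may assume $\mu\ne0$. For $m=m_0$, write
\[
\ft_m=p\,[m(p,q)-m(p-\mu,q)]+q\,[m(p,q)-m(p,q-\mu)].
\]
The first term is $O(|\mu|)$ if $|p|\le2\max(|\mu|,R)$. Otherwise $|\pa_pm|\lesssim|p|^{-1-\alpha}$ between $p-\mu$ and $p$, and the same bound follows. The second term is symmetric.

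Now let $m=m_\pm$ and $\Omega=\Omega_\pm$. By symmetry we assume $|q|\le|p|$. We also assume $|p|>4\max(|\mu|,R)$, since otherwise the claim is trivial. Write
\[
\ft_m=\underbrace{(p+q)\,[m(p,q)-m(p-\mu,q)]}_{I}+\underbrace{q\,[m(p-\mu,q)-m(p,q-\mu)]}_{II}.
\]

The bound for $II$ is trivial if $|q|\le2\max(|\mu|,R)$. Otherwise, on the segment from $(p-\mu,q)$ to $(p,q-\mu)$, both coordinates have modulus at least $|q|/2>R$, and their sum is constant. So $\Omega$ varies by $O(|\mu||q|^{\alpha-1})$ along the segment, and \eqref{low} gives $|II|\lesssim|\mu||q|^{-\alpha}$.

The term $I$ vanishes if $|q|<R$, and its bound is trivial if $|p+q|\le4|\mu|$. Otherwise let $p'$ lie between $p-\mu$ and $p$, and put $k':=p'+q\mp1$. Then $|p'|\ge\frac34|p|$ and $|k'|\sim|p+q|$. Moreover
\[
\pa_p\Omega(p',q)=\alpha\big(p'|p'|^{\alpha-2}-k'|k'|^{\alpha-2}\big).
\]
If $|q|\le|p|/4$, then $|k'-p'|\le2|q|\le|p|/2$, and so $|\pa_p\Omega|\lesssim|q||p|^{\alpha-2}$. If $|q|>|p|/4$, we use $|\pa_p\Omega|\lesssim|p|^{\alpha-1}+|p+q|^{\alpha-1}$. In both cases $|p+q||\pa_p\Omega|\lesssim|q|^\alpha$, and \eqref{low} gives $|I|\lesssim|\mu||q|^{-\alpha}$.
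\end{proof}

To a bounded symbol $m$ we associate the trilinear form
\[
B_m(f,g,h):=\sum_{p,q\in\Z}m(p,q)\,f_{p+q}\,\bar g_p\,\bar h_q ,\qquad\text{so that}\qquad B_1(f,g,h)=\int f\bar g\bar h .
\]
By Young's inequality and the algebra property of $H^1$,
\begin{equation}\label{B}
|B_m(f,g,h)|\lesssim|f|_0\|g\|_0\|h\|_0,\qquad |B_m(f,g,h)|\lesssim\|f\|_{-1}\|g\|_1\|h\|_1 .
\end{equation}
Transport terms cause no loss of derivatives in our three forms.

\begin{lemma}\label{lem:transport}
Let $m\in\{m_0,m_+,m_-\}$, let $\rho$ be real valued, and assume $|\rho|_1+|f|_0+\|g\|_1+\|h\|_1<\infty$. Then
\[
\big|B_m((\rho f)_x,g,h)+B_m(f,\rho g_x,h)+B_m(f,g,\rho h_x)\big|\lesssim|\rho_x|_0\,|f|_0\,\|g\|_0\,\|h\|_0 .
\]
\end{lemma}

\begin{proof}
The three series converge absolutely. Since $\bar\rho_{-\mu}=\rho_\mu$, their sum equals
\[
\im\sum_{p,q,\mu}\ft_m(p,q,\mu)\,\rho_\mu\,f_{p+q-\mu}\,\bar g_p\,\bar h_q .
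\]
We conclude by Lemma \ref{lem:res}(ii) and Young's inequality.
\end{proof}

\section{The dynamics of confined solutions}\label{sec:conf}

Let $\Pi^\top$ be the projection onto the modes $\pm1$, and let $\Pi^\perp:=\mathrm{Id}-\Pi^\top$. Given a solution $u$, we write
\[
u=U+r,\qquad U:=\Pi^\top u=a(t)e^{\im x}+b(t)e^{-\im x},\qquad r:=\Pi^\perp u,\qquad \rho:=|u|^2 .
\]

\begin{definition}[Confined solutions]
A solution $u$ of \eqref{eq} is \emph{confined} on $[0,T]$ if $u(0)\in\cB_\e$ and
\[
\|u(t)\|_s\le\e^{-\gamma},\qquad \Big|\int u(t)\Big|\le3\e^3\qquad\text{for all }t\in[0,T].
\]
\end{definition}

No constant below depends on $T$.

\begin{proposition}\label{prop:conf}
A confined solution satisfies
\[
\|r\|_0\lesssim\e^3,\qquad |a|^2=\e^2+O(\e^4),\qquad |b|^2=\e^2+O(\e^4).
\]
In particular $r$ satisfies \eqref{interp}, and $\|u\|_{1/2}+|u|_0\lesssim\e$.
\end{proposition}

\begin{proof}
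Consider the conserved quantity
\[
\cK:=H-M+\tfrac12MP=\sum_k(|k|^\alpha-1)|r_k|^2+Q(u),\qquad Q(u):=\tfrac12M(u)P(u)-\tfrac14P(u^2).
\]
Since $P(U^2)=2(|a|^4-|b|^4)=2M(U)P(U)$, we have $Q(U)=0$. Conservation of mass gives $|a|,|b|\le2\e$.

Suppose that $|r|_0+\|r\|_{1/2}\le\e^2$. Then $g:=u^2-U^2=2Ur+r^2$ satisfies $\|g\|_\sigma\lesssim\e\|r\|_\sigma$ for $\sigma=0,\frac12$. We have $|P(u^2)-P(U^2)|\lesssim\e^2\|g\|_0+\|g\|_{1/2}^2$, while $M$ and $P$ split as sums over $U$ and $r$. Therefore
\begin{equation}\label{Q}
|Q(u)|\lesssim\e^3\|r\|_0+\e^2\|r\|_{1/2}^2\lesssim\e^3\|r\|_0+\e^6 .
\end{equation}
At time zero $\|r\|_s<\e^3$, so $|\cK|\lesssim\e^6$.

Let $C_1\ge2$, and consider the maximal time interval on which $\|r\|_0\le C_1\e^3$. If $\e$ is small in terms of $C_1$, then \eqref{interp} gives $|r|_0+\|r\|_{1/2}\le\e^2$ on this interval. By \eqref{Q},
\[
(2^\alpha-1)\sum_{|k|\ge2}|r_k|^2\le|r_0|^2+|\cK|+|Q(u)|\le C\,C_1\e^6,
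\]
with $C$ independent of $C_1$. For $C_1$ large this improves the bound to $\|r\|_0\le\frac12C_1\e^3$, so the interval is all of $[0,T]$.

Finally, $|a|^2+|b|^2=M(u)-M(r)=2\e^2+O(\e^4)$ and $|a|^2-|b|^2=P(u)-P(r)=O(\e^4)$.
\end{proof}

\begin{lemma}[The effective equations]\label{lem:eff}
A confined solution satisfies $\rho=O(\e^2)$, $u_x=O(\e^\nu)$, $\rho_x=O(\e^{1+\nu})$, and
\begin{equation}\label{exp}
\begin{gathered}
\rho=|U|^2+O(\e^{3+\nu}),\qquad \rho_x=(|U|^2)_x+2\Re(\bar Ur_x)+O(\e^{2+\nu}),\\
uu_x=UU_x+Ur_x+O(\e^{2+\nu}).
\end{gathered}
\end{equation}
Moreover
\begin{align}
&\dot a=-\im a+\im\e^2a+O(\e^{3+\nu}),\qquad \dot b=-\im b-\im\e^2b+O(\e^{3+\nu}),\label{ab}\\
&\pa_tr=-\im|D|^\alpha r+\rho r_x+F,\qquad |F|_1\lesssim\e^{2+\nu}.\label{r}
\end{align}
\end{lemma}

\begin{proof}
The first bounds and \eqref{exp} follow from $|U|_1\lesssim\e$, $|r|_0\lesssim\e^{2+\nu}$ and $|r|_1\lesssim\e^\nu$. Next,
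\[
\Pi^\top(|U|^2U_x)=\im|a|^2ae^{\im x}-\im|b|^2be^{-\im x},\qquad \rho u_x-|U|^2U_x=(\rho-|U|^2)U_x+\rho r_x .
\]
The last expression has $L^2$ norm $\lesssim\e^{3+\nu}$, because $\|r\|_1\lesssim\e^{1+\nu}$. This gives \eqref{ab}. Finally $F=\Pi^\perp(\rho U_x)-\Pi^\top(\rho r_x)$, so $|F|_1\lesssim\e|\rho|_1+\|\rho r_x\|_0\lesssim\e^{2+\nu}$.
\end{proof}

\section{Normal form for the difference of two solutions}\label{sec:nf}

The equation for a difference $w$ contains the term $uu_x\bar w$. Its coefficient can be of size $\e^{1+\nu}$, much larger than the rate $\e^2$ that we want to detect. We remove its contribution by correcting the energy.

\subsection{The correction}

Let $u$ be confined, and set $\cL_u:=\pa_t+\im|D|^\alpha-\rho\,\pa_x$. Define
\[
f^0:=UU_x=\im a^2e^{2\im x}-\im b^2e^{-2\im x},\qquad f^+:=ae^{\im x}r_x,\qquad f^-:=be^{-\im x}r_x,
\]
and
\[
\cN_u(g,h):=2\Re\sum_{j\in\{0,+,-\}}\im\,B_{m_j}(f^j,g,h).
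\]

\begin{proposition}\label{prop:nf}
We have $|\cN_u(g,h)|\lesssim\e^{1+\nu}\|g\|_0\|h\|_0$. If $g,h\in C([0,T],H^1)\cap C^1([0,T],L^2)$, then
\begin{equation}\label{nf}
\begin{aligned}
\Big|\ddt\cN_u(g,h)+2\Re\int uu_x\,\bar g\,\bar h\Big|\le{}&2\e^2\big(|g_1||h_1|+|g_{-1}||h_{-1}|\big)+C\e^{2+\nu}\|g\|_0\|h\|_0\\
&+C\e^{1+\nu}\big(\|\cL_ug\|_0\|h\|_0+\|g\|_0\|\cL_uh\|_0\big).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from \eqref{B} and $f^j=O(\e^{1+\nu})$.

Put $\omega_0(k):=2$ and $\omega_\pm(k):=1+|k\mp1|^\alpha$, so that $\Omega_j(p,q)=|p|^\alpha+|q|^\alpha-\omega_j(p+q)$. We claim that
\begin{equation}\label{fj}
\pa_tf^j=-\im\,\omega_j(D)f^j+(\rho f^j)_x+O(\e^3).
\end{equation}
For $j=0$ this follows from \eqref{ab} and $(\rho f^0)_x=O(\e^{3+\nu})$. For $j=+$ we differentiate \eqref{r} in $x$ and find that the remainder in \eqref{fj} is
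\[
(\dot a+\im a)e^{\im x}r_x-\im\rho f^++ae^{\im x}F_x=O(\e^{3+\nu}).
\]
The case $j=-$ is the same.

Each $f^j$ is continuous in time for the norm $|\cdot|_0$ and is $C^1$ with values in $H^{-1}$. By \eqref{B} we may therefore differentiate $B_{m_j}(f^j,g,h)$ with the product rule. We substitute \eqref{fj} and $\pa_tg=-\im|D|^\alpha g+\rho g_x+\cL_ug$, and likewise for $h$. The Fourier multipliers contribute $\im B_{m_j\Omega_j}(f^j,g,h)$. By Lemma \ref{lem:transport}, the three transport terms together are $O(\e^{2+2\nu}\|g\|_0\|h\|_0)$. The remaining terms are bounded by \eqref{B}. Thus, up to errors allowed in \eqref{nf},
\[
\ddt\cN_u(g,h)=-2\Re\sum_jB_{m_j\Omega_j}(f^j,g,h).
\]

By Lemma \ref{lem:res}(i),
\[
B_{m_0\Omega_0}(f^0,g,h)=\int f^0\bar g\bar h-\im a^2\bar g_1\bar h_1+\im b^2\bar g_{-1}\bar h_{-1}.
\]
The symbol $m_\pm\Omega_\pm$ equals $1$ unless $|p|<R$ or $|q|<R$. By Cauchy--Schwarz in the other variable,
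\[
\Big|B_{m_\pm\Omega_\pm}(f^\pm,g,h)-\int f^\pm\bar g\bar h\Big|\lesssim\|f^\pm\|_0\|g\|_0\|h\|_0\lesssim\e^{2+\nu}\|g\|_0\|h\|_0 .
\]
Finally, $f^0+f^++f^-=uu_x+O(\e^{2+\nu})$ by \eqref{exp}, and $|a|^2,|b|^2=\e^2+O(\e^4)$.
\end{proof}

\subsection{The estimate in $L^2$}

\begin{proposition}\label{prop:L2}
Let $u,u'$ be confined on $[0,T]$, and assume that $w:=u'-u$ satisfies $\|w\|_0\lesssim\e^3$. Then
\[
\cE:=\|w\|_0^2+\tfrac12\cN_u(w,w)+\tfrac12\cN_{u'}(w,w)
\]
satisfies $\cE=(1+O(\e^{1+\nu}))\|w\|_0^2$ and
\begin{equation}\label{E}
\dot\cE\le2\e^2\big(|w_1|^2+|w_{-1}|^2\big)+C\e^{2+\nu}\cE\le\tfrac52\e^2\cE .
\end{equation}
\end{proposition}

\begin{proof}
With $v:=\frac12(u+u')$ we have
\[
\pa_tw=-\im|D|^\alpha w+\big(|v|^2+\tfrac14|w|^2\big)w_x+(\bar vw+v\bar w)v_x .
\]
After an integration by parts, the terms containing $(|v|^2)_x|w|^2$ cancel. Since $vv_x=\frac12(uu_x+u'u'_x)-\frac14ww_x$, we obtain
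\[
\ddt\|w\|_0^2=2\Re\int vv_x\bar w^2=\Re\int(uu_x+u'u'_x)\bar w^2-\tfrac12\Re\int ww_x\bar w^2 .
\]
By \eqref{interp}, $ww_x=O(\e^{2+\nu})$. Moreover
\[
\cL_uw=(|u'|^2-|u|^2)u'_x,\qquad \cL_{u'}w=(|u'|^2-|u|^2)u_x,
\]
and both have $L^2$ norm $\lesssim\e^{1+\nu}\|w\|_0$. It remains to apply Proposition \ref{prop:nf} to $u$ and to $u'$, with $g=h=w$.
\end{proof}

As a first consequence, the condition on the mean holds automatically for a long time.

\begin{lemma}\label{lem:mean}
Let $\phi\in\cB_\e$ and $T\le\min\{T_\e(\phi),\e^{-2-\nu/2}\}$. Then the solution $u$ with datum $\phi$ is confined on $[0,T]$.
\end{lemma}

\begin{proof}
Consider the maximal subinterval of $[0,T]$, starting at $0$, on which $u$ is confined. On it $\cS u$ is also confined. The difference $w=\cS u-u$ is $-2$ times the sum of the even modes of $u$. Hence $w_{\pm1}=0$ and $\|w\|_0\le2\|r\|_0\lesssim\e^3$.

By \eqref{E}, $\cE(t)\le\exp(C\e^{\nu/2})\cE(0)$, and so $\|w(t)\|_0\le2\|w(0)\|_0\le4\e^3$. This gives $|\int u(t)|\le2\e^3$, which improves the confinement condition. The subinterval is therefore all of $[0,T]$.
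\end{proof}

\section{Instability via an invariant cone}\label{sec:mourre}

\subsection{The Mourre functional}

Let $u$ be confined. Let $\fm$ be the Fourier multiplier with symbol $\fm(k):=\im k/(|k|^\alpha-1)$ for $|k|\ge2$ and $\fm(k):=0$ for $|k|\le1$. Then $(|D|^\alpha-1)\fm r=r_x$. Define
\begin{equation}\label{escape}
\zeta:=\e^{-2}a\bar b\,e^{2\im x},\qquad \fa:=-\Im\zeta,\qquad \beta:=2\Im(\bar U\,\fm r),\qquad A:=\fa\,(1+\beta).
\end{equation}
The factor $1+\beta$ compensates for the large, rapidly oscillating part of $\rho_x$.

\begin{lemma}[Escape function]\label{lem:escape}
We have $A=\fa+O(\e^{1+\nu})$ and $|A|_{\alpha+\kappa}\lesssim\e^{-\gamma}$. Moreover $(\pa_t-\rho\pa_x)A$ is a continuous function, and
\begin{equation}\label{positive}
(\pa_t-\rho\pa_x)A+\rho_xA\ge3\e^2A+\tfrac13\e^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $|\fm(k)|\lesssim|k|^{1-\alpha}$, we have $|\beta|_0\lesssim\e|r|_1\lesssim\e^{1+\nu}$ and $|\beta|_{\alpha+\kappa}\lesssim\e|r|_{1+\kappa}\lesssim\e^{-\gamma}$. This proves the first two claims.

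By Proposition \ref{prop:conf} and \eqref{ab},
\[
|\zeta|=1+O(\e^2),\qquad \pa_t\zeta=2\im\e^2\zeta+O(\e^{2+\nu}),\qquad |U|^2=2\e^2(1+\Re\zeta)+O(\e^4).
\]
Also $\fa_x=-2\Re\zeta$ and $(|U|^2)_x=-4\e^2\Im\zeta$. Using \eqref{exp}, we get
\begin{align}
(\pa_t-\rho\pa_x)\fa+\rho_x\fa
&=\e^2\big(-2\Re\zeta+4(1+\Re\zeta)\Re\zeta+4(\Im\zeta)^2\big)+2\fa\Re(\bar Ur_x)+O(\e^{2+\nu})\notag\\
&=\e^2(4+2\Re\zeta)+2\fa\Re(\bar Ur_x)+O(\e^{2+\nu}).\label{esc1}
\end{align}

The symbol of $\fm$ is Lipschitz on $\Z$, so $|[\fm,\rho]r_x|_0\lesssim|\rho_x|_0|r|_1\lesssim\e^{1+2\nu}$. By \eqref{ab} and \eqref{r},
\[
(\pa_t-\rho\pa_x)U=-\im U+O(\e^3),\qquad (\pa_t-\rho\pa_x)\fm r=-\im|D|^\alpha\fm r+O(\e^{1+\nu}).
\]
Therefore
\begin{equation}\label{esc2}
(\pa_t-\rho\pa_x)\beta=2\Im\big(-\im\bar U(|D|^\alpha-1)\fm r\big)+O(\e^{2+\nu})=-2\Re(\bar Ur_x)+O(\e^{2+\nu}).
\end{equation}

We multiply \eqref{esc1} by $1+\beta$ and \eqref{esc2} by $\fa$, and add. The terms $2\fa\Re(\bar Ur_x)$ cancel, and $\beta$ times \eqref{esc1} is $O(\e^{2+2\nu})$. Hence
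\[
(\pa_t-\rho\pa_x)A+\rho_xA-3\e^2A=\e^2(4+2\Re\zeta+3\Im\zeta)+O(\e^{2+\nu}).
\]
Since $4-\sqrt{13}>\frac13$, inequality \eqref{positive} follows.
\end{proof}

Let $u'$ be a second confined solution and $w:=u'-u$. We set
\[
\fD:=\la D\ra^{1/2},\qquad z:=\fD w,\qquad \cA:=\int A|z|^2+\cN_u(\fa z,z).
\]
By Lemma \ref{lem:escape} and Proposition \ref{prop:nf},
\begin{equation}\label{Aapprox}
\cA=\int\fa|z|^2+O\big(\e^{1+\nu}\|w\|_{1/2}^2\big),\qquad |\cA|\le2\|w\|_{1/2}^2 .
\end{equation}

\begin{proposition}[Positive commutator estimate]\label{prop:mourre}
Let $u,u'$ be confined on $[0,T]$, and assume $|w|_1\le\e^3$ there. Then, with $L_0:=(2\gamma+3)/\kappa$,
\[
\dot\cA\ge3\e^2\cA-\e^{-L_0}\|w\|_0^2 .
\]
\end{proposition}

\begin{proof}
Since $|u'|^2-|u|^2=\bar uw+u'\bar w$, we have
\[
\cL_uw=c_1w+c_2\bar w,\qquad c_1:=\bar uu'_x,\qquad c_2:=u'u'_x .
\]
The coefficients satisfy $c_1,c_2=O(\e^{1+\nu})$. Since $|w|_1\le\e^3$, they also satisfy
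\begin{equation}\label{c}
2\Re c_1=\rho_x+O(\e^{2+\nu}),\qquad c_2=uu_x+O(\e^{2+\nu}).
\end{equation}
Applying $\fD$, we get
\begin{equation}\label{z}
\cL_uz=\tfrac12\rho_xz+c_1z+c_2\bar z+G,
\end{equation}
where
\[
G:=\big([\fD,\rho]\pa_x-\tfrac12\rho_x\fD\big)w+[\fD,c_1]w+[\fD,c_2]\bar w .
\]
As $H^{s-1}$ and $H^s$ are algebras, $\|\rho\|_s+\|c_1\|_{s-1}+\|c_2\|_{s-1}\lesssim\e^{-2\gamma}$. Lemmas \ref{lem:comm} and \ref{lem:escape} then give
\begin{equation}\label{lot}
\|G\|_0+\big\|[|D|^\alpha,A]z\big\|_0+\big\|[|D|^\alpha,\fa]z\big\|_0\lesssim\e^{-2\gamma}\|z\|_{-\kappa}.
\end{equation}
In the rest of the proof, $\mathrm{Err}$ denotes any quantity bounded by
\[
C\e^{2+\nu}\|z\|_0^2+C\e^{-2\gamma}\|z\|_{-\kappa}\|z\|_0 .
\]

Because $s>\frac32$, the function $z$ is continuous in time with values in $H^1$ and is $C^1$ with values in $L^2$. The weight $A$ is continuous for $|\cdot|_0$ and is $C^1$ with values in $H^{-1}$. So we may differentiate $\int A|z|^2$ and integrate by parts, pairing $H^{-1}$ with $H^1$. By \eqref{z} and \eqref{lot},
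\[
\ddt\int A|z|^2=\int\big(\pa_tA-(\rho A)_x+\rho_xA+2A\Re c_1\big)|z|^2+2\Re\int Ac_2\bar z^2+\mathrm{Err}.
\]
Using \eqref{c} and $\beta uu_x=O(\e^{2+2\nu})$, this becomes
\begin{equation}\label{m1}
\ddt\int A|z|^2=\int\big((\pa_t-\rho\pa_x)A+\rho_xA\big)|z|^2+2\Re\int\fa\,uu_x\bar z^2+\mathrm{Err}.
\end{equation}

Next, $\cL_u(\fa z)=\fa\cL_uz+(\pa_t\fa-\rho\fa_x)z+\im[|D|^\alpha,\fa]z$, and $\pa_t\fa-\rho\fa_x=O(\e^2)$. Hence
\[
\|\cL_uz\|_0+\|\cL_u(\fa z)\|_0\lesssim\e^{1+\nu}\|z\|_0+\e^{-2\gamma}\|z\|_{-\kappa}.
\]
We apply Proposition \ref{prop:nf} with $g=\fa z$ and $h=z$. The resonant terms are of type $\mathrm{Err}$, because $|z_{\pm1}|\le\|z\|_{-\kappa}$. We obtain
\begin{equation}\label{m2}
\ddt\cN_u(\fa z,z)=-2\Re\int\fa\,uu_x\bar z^2+\mathrm{Err}.
\end{equation}

Adding \eqref{m1} and \eqref{m2} and using \eqref{positive}, we find
\[
\dot\cA\ge3\e^2\cA+\tfrac14\e^2\|z\|_0^2-C\e^{-2\gamma}\|z\|_{-\kappa}\|z\|_0 .
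\]
Finally, $\|z\|_{-\kappa}\le\|z\|_0^{1-2\kappa}\|w\|_0^{2\kappa}$. By Young's inequality the last term is at most
\[
\tfrac14\e^2\|z\|_0^2+C\e^{-(2\gamma+2)/\kappa}\|w\|_0^2
\]
in absolute value, and the claim follows.
\end{proof}

\subsection{Growth of Sobolev norms}

We fix $L$ so large that $2L\ge L_0+5$ and that, by \eqref{GN},
\begin{equation}\label{L}
\|w\|_0\lesssim\e^L\ \text{ and }\ \|w\|_s\le2\e^{-\gamma}\qquad\Longrightarrow\qquad|w|_1\le\e^4 .
\end{equation}
The \emph{unstable cone} is
\[
\Gamma_\e:=\Big\{w\in H^s:\ -\int\sin(2x)\,|\fD w|^2>\tfrac14\|w\|_{1/2}^2,\quad \|w\|_0<\e^L\|w\|_{1/2}\Big\}.
\]

\begin{proposition}\label{prop:cone}
Let $\phi,\phi'\in\cB_\e$ with $\phi'-\phi\in\Gamma_\e$, and put $d:=\|\phi'-\phi\|_{1/2}$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $\phi'=\cS\phi$;
\item[(b)] $\phi$ and $\phi'$ are antiperiodic;
\item[(c)] $d\ge\exp(-\e^{-\nu/2})$.
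\end{itemize}
Then
\[
\min\{T_\e(\phi),T_\e(\phi')\}<\e^{-2}\log(1/d),
\]
and both solutions are confined up to the time $\min\{T_\e(\phi),T_\e(\phi')\}$.
\end{proposition}

\begin{proof}
Let $u,u'$ be the two solutions, $w:=u'-u$, and
\[
T_1:=\min\{T_\e(\phi),\,T_\e(\phi'),\,\e^{-2}\log(1/d)\}.
\]
Let $[0,T_2]\subset[0,T_1]$ be the maximal interval on which both solutions are confined and $|w|_1\le\e^3$. At time zero \eqref{L} gives $|w|_1\le\e^4$, so $T_2>0$.

On $[0,T_2]$ consider $\cC:=\cA-\e^{2-2L}\cE$. Propositions \ref{prop:L2} and \ref{prop:mourre}, together with $2L\ge L_0+5$, give
\[
\dot\cC\ge3\e^2\cA-2\e^{-L_0}\cE-\tfrac52\e^{4-2L}\cE\ge3\e^2\cC .
\]
At time zero $a,b=\e+O(\e^3)$, so $\fa=-\sin(2x)+O(\e^2)$. By \eqref{Aapprox} and the definition of $\Gamma_\e$,
\[
\cC(0)\ge\big(\tfrac14-C\e^{1+\nu}-2\e^2\big)d^2\ge\tfrac15d^2 .
\]
By Proposition \ref{prop:conf}, $\|w\|_{1/2}\lesssim\e$. Therefore
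\begin{equation}\label{growth}
\tfrac15d^2e^{3\e^2t}\le\cC(t)\le\cA(t)\le2\|w(t)\|_{1/2}^2\le C\e^2\le\tfrac15,\qquad t\in[0,T_2].
\end{equation}

We claim that $T_2=T_1$. Since $\cC>0$, we have $\|w\|_0^2\le2\cE\le2\e^{2L-2}\cA\lesssim\e^{2L}$. By \eqref{L} this gives $|w|_1\le\e^4$, which improves the bound $|w|_1\le\e^3$.

It remains to check confinement. In case (c) we have $T_1\le\e^{-2-\nu/2}$, so both solutions are confined on $[0,T_1]$ by Lemma \ref{lem:mean}. In cases (a) and (b), uniqueness shows that $u+u'$ is antiperiodic for all times, so it has zero mean. Hence $|\int u|=|\int u'|=\frac12|\int w|\le\e^4$, which improves the condition on the mean. By continuity, $T_2=T_1$.

Now \eqref{growth} gives $T_1\le\frac23\e^{-2}\log(1/d)$. As $d<1$, the minimum defining $T_1$ is attained by one of the two explosion times.
\end{proof}

\subsection{Conclusion and proof of Theorems \ref{thm:main} and \ref{thm:generic}}

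\begin{proof}[Proof of Theorem \ref{thm:generic}]
We have
\[
|\fD\varphi_N|^2=2N+2-2\sqrt{N(N+2)}\,\sin(2x).
\]
Hence
\[
-\int\sin(2x)|\fD\varphi_N|^2=\sqrt{N(N+2)},\qquad \|\varphi_N\|_{1/2}^2=2N+2,\qquad \|\varphi_N\|_0^2=2 .
\]
Thus $\eta\varphi_N\in\Gamma_\e$ whenever $N\ge\e^{-2L}$ and $\eta\ne0$. Moreover $\|\eta\varphi_N\|_{1/2}\ge|\eta|$.

(i) Since $N$ is even, $\cS\phi-\phi=-2\eta\varphi_N\in\Gamma_\e$. Since $T_\e(\cS\phi)=T_\e(\phi)$, the claim follows from Proposition \ref{prop:cone}(a).

(ii) Inequality \eqref{pair} is Proposition \ref{prop:cone}(b). Let $E$ be the set of antiperiodic $\phi\in\cB_\e$ with $T_\e(\phi)=\infty$. It is relatively closed, by continuous dependence on the data. Fix an odd $N\ge\e^{-2L}$. By \eqref{pair}, $E$ meets each complex line parallel to $\varphi_N$ in at most one point, so its complement is dense.

Now fix all Fourier coefficients except those of index $N$ and $N+2$. The corresponding section of $E$ is a Borel subset of $\C^2$ that meets each complex line of direction $(1,\im)$ in at most one point. It therefore has Lebesgue measure zero. Fubini's theorem gives the statement about random series.

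(iii) This is Proposition \ref{prop:cone}(c).

The last assertion of the theorem follows from Propositions \ref{prop:cone} and \ref{prop:conf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\gamma:=s-\frac32$. Choose $\e<\e_0$ so small that
\[
\e^{-\gamma}\ge K,\qquad 2\e\big(\|\cos x\|_s+\|\cos x\|_X\big)<\delta,\qquad (2\e)^{1-s_0/s}K^{s_0/s}\le\delta .
\]
Fix an even $N\ge\e^{-2L}$. For $\eta\ne0$ small enough, the datum $\phi:=2\e\cos x+\eta\varphi_N$ belongs to $\cB_\e$ and satisfies $\|\phi\|_s+\|\phi\|_X<\delta$.

By Theorem \ref{thm:generic}(i), there is a first time $T>0$ at which $\|u(T)\|_s=K$. On $[0,T]$, conservation of mass gives $\|u\|_0\le2\e$. By interpolation, $\|u\|_{s_0}\le(2\e)^{1-s_0/s}K^{s_0/s}\le\delta$.
\end{proof}

\appendix

\section{Commutator estimates}

\begin{lemma}\label{lem:comm}
With $\kappa$ as in \eqref{param} and $\fD=\la D\ra^{1/2}$,
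\begin{align*}
\big\|\big([\fD,\rho]\pa_x-\tfrac12\rho_x\fD\big)w\big\|_0&\lesssim\|\rho\|_s\|w\|_{1/2-\kappa},\\
\|[\fD,c]w\|_0&\lesssim\|c\|_{s-1}\|w\|_{1/2-\kappa},\\
\big\|[|D|^\alpha,A]z\big\|_0&\lesssim|A|_{\alpha+\kappa}\|z\|_{-\kappa}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\mu$ be the frequency of the coefficient and $k$ the frequency of the function on which the operator acts. All three symbols vanish for $\mu=0$. Put $\lambda(k):=\la k\ra^{1/2}$.

The first symbol is $\im\big[k(\lambda(k+\mu)-\lambda(k))-\frac12\mu\lambda(k)\big]$. It is $O(\mu^2|k|^{-1/2})$ if $0<|\mu|\le|k|/2$, by Taylor's formula, and $O(|\mu|\la k\ra^{1/2})$ if $|\mu|>|k|/2$. In both cases it is $O(|\mu|^{1+\kappa}\la k\ra^{1/2-\kappa})$. We conclude by Young's inequality and $|\rho|_{1+\kappa}\lesssim\|\rho\|_s$.

The second symbol is $\lambda(k+\mu)-\lambda(k)$. It is $O(|\mu|^\kappa\la k\ra^{1/2-\kappa})$ if $|\mu|\le|k|/2$, and $O(|\mu|^{1/2+2\kappa}\la k\ra^{-2\kappa})$ otherwise. Hence
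\[
\|[\fD,c]w\|_0\lesssim|c|_\kappa\|w\|_{1/2-\kappa}+\|c\|_{1/2+2\kappa}\sum_k\la k\ra^{-2\kappa}|w_k|\lesssim\|c\|_{s-1}\|w\|_{1/2-\kappa}.
\]

The third symbol is $|k+\mu|^\alpha-|k|^\alpha$. It is $O(|\mu||k|^{\alpha-1})$ if $0<|\mu|\le|k|/2$, and $O(|\mu|^\alpha)$ otherwise. Since $\alpha+\kappa\le1$, in both cases it is $O(|\mu|^{\alpha+\kappa}\la k\ra^{-\kappa})$.
\end{proof}

\section{Finite time blow-up}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
Let $u$ be a smooth solution, viewed as a periodic function on $\R$, and let $M$ be its mass. Then
\[
\pa_t\rho=\rho\rho_x+2\Im(\bar u|D|^\alpha u),\qquad |D|^\alpha u(x)=c_\alpha\int_\R\frac{u(x)-u(x')}{|x-x'|^{1+\alpha}}\,dx' .
\]
Let $X(t)$ solve $\dot X=-\rho(t,X)$ with $X(0)=0$. For $0<h\le1$ set
\[
v(t,y):=u(t,X(t)+hy),\qquad n:=|v|^2,\qquad n_*(t):=n(t,0).
\]
Then
\[
\pa_tn=h^{-1}(n-n_*)\,\pa_yn-2c_\alpha h^{-\alpha}\int_\R\frac{\Im(\bar v(y)v(y'))}{|y-y'|^{1+\alpha}}\,dy' .
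\]
Define the odd weight $\omega(y):=\operatorname{sgn}(y)\,(1-|y|^{1-\alpha})_+$ and the quantities
\[
I:=\int_\R\omega\,n\,dy,\qquad J:=\int_{-1}^1|y|^{-\alpha}(n-n_*)^2\,dy .
\]
Since $\omega$ is odd, $I^2\lesssim J$.

We integrate the transport term by parts on each half-line. There is no boundary term, because $n-n_*$ vanishes at $y=0$. In the nonlocal term we use the antisymmetry of $\Im(\bar v(y)v(y'))$ and the inequality $2|v(y)||v(y')|\le n(y)+n(y')$. This gives
\[
\dot I\ge\frac{1-\alpha}{2h}\,J-c_\alpha h^{-\alpha}\int_\R W\,n\,dy,\qquad W(y):=\int_\R\frac{|\omega(y)-\omega(y')|}{|y-y'|^{1+\alpha}}\,dy' .
\]
Splitting the last integral at $|y-y'|=|y|/2$ shows that $W(y)\lesssim|y|^{-\alpha}$ for $|y|\le1$, and $W(y)\lesssim|y|^{-1-\alpha}$ for $|y|\ge1$.

The integral of $n$ over any unit interval is at most $2\pi M/h$. It follows that $n_*\lesssim M/h+J^{1/2}$, and then that $\int_\R Wn\,dy\lesssim M/h+J^{1/2}$. By Young's inequality,
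\begin{equation}\label{riccati}
h\dot I\ge c\,I^2-C\big(h^{2-2\alpha}+Mh^{-\alpha}\big),
\end{equation}
with $c,C>0$ depending only on $\alpha$.

Fix a nonzero $\chi\in C_c^\infty((0,1))$, and take $\phi(x):=\Theta\,h^{(1-\alpha)/2}\chi(x/h)$ on $[-\pi,\pi]$, with $\Theta>0$. Then
\[
I(0)=c_\chi\Theta^2h^{1-\alpha},\qquad Mh^{-\alpha}=C_\chi\Theta^2h^{2-2\alpha},
\]
with $c_\chi,C_\chi>0$. Choose $\Theta$ large, independently of $h$, so that $\frac c2I(0)^2\ge C(h^{2-2\alpha}+Mh^{-\alpha})$. By \eqref{riccati}, $I$ is then increasing and $h\dot I\ge\frac c2I^2$ as long as the solution exists. Hence $T^*\le2h/(cI(0))\lesssim h^\alpha$.

Finally, $\|\phi\|_\sigma\lesssim h^{1-\alpha/2-\sigma}$. Taking $h$ small proves the theorem.
\end{proof}

\end{document}
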